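\documentclass[10pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,bm,enumitem}
\usepackage[T1]{fontenc}
\usepackage{a4wide}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{Rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\N}{\mathbb N}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\dd}{\mathrm d}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Real}{Re}

\begin{document}
\title[The circular law for martingale arrays and mixing sequences]{The circular law for martingale arrays and for matrices filled with a mixing sequence}
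\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the eigenvalues of non-Hermitian random matrices whose entries are generated one after another, each being allowed to depend on all earlier ones.
We prove the circular law for martingale differences with asymptotically unit conditional variance, under a lower bound on this variance and an upper bound on a conditional moment of order greater than two.
For matrices filled with a bounded, rapidly mixing stationary sequence with positive spectral density we prove convergence to an explicit rotation invariant law, which is the circular law in the uncorrelated case.
No independence, symmetry, density or invertibility assumption is made.
As an example we treat matrices filled along a single orbit of an expanding interval map.
The proof follows the determinant row by row and uses no estimate of singular values.
\end{abstract}
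\maketitle

\section{Introduction and statement of main results}
Let $A_n$ be a random $n\times n$ matrix, let $\lambda_1,\dots,\lambda_n$ be the eigenvalues of $n^{-1/2}A_n$, and put
\[
\mu_n\coloneqq\frac1n\sum_{i=1}^n\delta_{\lambda_i}.
\]
If the entries are independent and identically distributed with mean $0$ and variance $1$, then $\mu_n$ converges to the uniform distribution on the unit disc.
This is the \emph{circular law}.
After the work of Girko \cite{Girko} and Bai \cite{Bai}, among many others, it was proved in this generality by Tao and Vu \cite{TV}; see \cite{BC} for its history.

For Hermitian matrices it has long been known that independence is not needed.
G\"otze and Tikhomirov \cite{GT} proved the semicircle law under a martingale type condition, and Adamczak \cite{Adamczak} proved the Marchenko--Pastur law under conditions of this kind.
Matrices built from stationary processes are studied in \cite{BMP,LS}, and matrices built from an orbit of the doubling map in \cite{AL}.

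The non-Hermitian theory is much less complete.
Girko's method reduces the problem to the singular values of $n^{-1/2}A_n-z$.
Their limiting distribution is accessible for many dependent models, see \cite{Adamczak}, but one also has to show that the smallest ones are not too small.
For dependent entries this has been done in models with additional structure.
Examples are random Markov matrices \cite{BCC}, doubly stochastic matrices \cite{Nguyen}, unconditional log-concave matrices \cite{Adamczak,AC}, and matrices with exchangeable entries \cite{ACW}.
Alt and Kr\"uger \cite{AK} treat general decaying correlations under a hypothesis on the least singular value, which holds if the entries have suitable conditional densities.

These results leave open whether the circular law holds for the two classical substitutes for independence, martingale differences and mixing sequences.
We know of no earlier proof in either case.
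The obstacle is the standard estimate of small singular values, in which all rows but one are fixed and the randomness of the remaining row is used.
In our setting the remaining row may be a function of the others, see Remark \ref{rem:determined}.

In this paper we answer the question in both cases, in Theorems \ref{thm:mart} and \ref{thm:mix}.
Both follow from Theorem \ref{thm:main}, whose hypotheses involve only the law of a row given the \emph{earlier} rows.

\subsection{Basic setting}
We write $[n]\coloneqq\{1,\dots,n\}$.
The rows of $A_n$ are denoted by $X_1,\dots,X_n$ and the standard basis row vectors by $e_1,\dots,e_n$.
We use $|\cdot|$ for the Euclidean norm, $|\cdot|_\infty$ for the maximum norm, and $\|\cdot\|$, $\|\cdot\|_{\HS}$ for the operator and Hilbert--Schmidt norms.
For each $n$ a filtration $(\F_i)_{0\le i\le n}$ is given such that $X_i$ is $\F_i$-measurable.
An object attached to row $i$ is called \emph{predictable} if it is $\F_{i-1}$-measurable.
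The dependence on $n$ is mostly suppressed.

\begin{Def}[Property $\mathfrak R$]
Let $\nu$ be a probability measure on $(0,\infty)$.
The sequence $(A_n)$ has Property $\mathfrak R$ with profile $\nu$ if there are $M\geq1$, $p>2$, $\epsilon_n\to0$, and deterministic Hermitian matrices $\Sigma=\Sigma_n$ with spectrum in $[1/M,M]$ and with empirical spectral distribution tending to $\nu$, such that the following holds.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} For all predictable Hermitian matrices $C_i$ with $\|C_i\|\le1$,
\[
\sum_{i=1}^n\E\left|X_iC_iX_i^*-\tr(C_i\Sigma)\right|\le\epsilon_nn^2.
\]
\item\label{R2} For every $i$ and every predictable orthogonal projection $P$ of rank at least $k\geq1$,
\[
\P\left(|X_iP|^2\le k/M\right)\le Mk^{-p/2}.
\]
\item\label{R3} There are events $E_i\in\F_{i-2}$, $2\le i\le n$, with $\sum_i\P(E_i^c)\le\epsilon_nn$ such that, for every $\F_{i-2}$-measurable unit column vector $w$ and scalar $\zeta$,
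\[
\P\left(|X_iw-\zeta|\geq1/M\mid\F_{i-2}\right)\geq1/M\quad\text{on }E_i.
\]
\item\label{R4} For every $\epsilon>0$ there is $\delta>0$ such that, for all $n$ and $i$ and every predictable unit column vector $w$ and scalar $\zeta$,
\[
\P\left(|X_iw-\zeta|\le\delta\text{ and }|w|_\infty\le\delta\right)\le\epsilon.
\]
\end{enumerate}
\end{Def}

To describe the limit put $s_\nu\coloneqq\int x\,\dd\nu(x)$.
For $0<s<s_\nu$ let $\tau(s)$ be the unique positive solution of
\begin{equation}\label{eq:tau}
\int\frac{x}{s+\tau(s)\,x}\,\dd\nu(x)=1.
\end{equation}
The function $\tau$ is smooth and decreases from $\tau(0+)=1$ to $\tau(s_\nu-)=0$.
Let $\mu_\nu$ be the rotation invariant probability measure on $\Omega_\nu\coloneqq\{z\in\C\colon0<|z|^2<s_\nu\}$ given by
\[
\mu_\nu\left(|z|>r\right)=\tau(r^2),\qquad0<r^2<s_\nu.
\]
Such laws are the Brown measures computed by Haagerup and Larsen \cite{HL}.
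For $\nu=\delta_1$ we have $\tau(s)=1-s$, so that $\mu_\nu$ is uniform on the unit disc.

\begin{thm}\label{thm:main}
If $(A_n)$ has Property $\mathfrak R$ with profile $\nu$, then $\mu_n\to\mu_\nu$ weakly in probability.
\end{thm}

\subsection{Results for martingale arrays}
We say that $A_n$ is \emph{filled with} $\xi_1,\dots,\xi_{n^2}$ if its $(i,j)$ entry is $\xi_{(i-1)n+j}$.

\begin{thm}\label{thm:mart}
For each $n$ let $A_n$ be filled with complex random variables $\xi_t=\xi_{n,t}$ adapted to a filtration $(\G_t)=(\G_{n,t})$, and put $\sigma_t^2\coloneqq\E(|\xi_t|^2\mid\G_{t-1})$.
Assume that there are $p>2$ and $L\geq1$ such that, for all $n$ and $t$, almost surely
\[
\E(\xi_t\mid\G_{t-1})=0,\qquad\sigma_t^2\geq1/L,\qquad\E\left(|\xi_t|^p\mid\G_{t-1}\right)\le L,
\]
and that
\begin{equation}\label{eq:var}
\lim_{n\to\infty}\frac1{n^2}\sum_{t=1}^{n^2}\E\left|\sigma_t^2-1\right|=0.
\end{equation}
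Then $\mu_n$ converges weakly in probability to the uniform distribution on the unit disc.
\end{thm}

\begin{Rem}\label{rem:determined}
For $\alpha\in[1,2]$ the centred law on $\{\alpha,-1/\alpha\}$ has variance $1$.
Let $\xi_t$ have this conditional law, with $\alpha$ an injective function of $(\xi_1,\dots,\xi_{t-1})$.
Theorem \ref{thm:mart} applies, although every entry determines all the earlier ones.
\end{Rem}

\subsection{Results for stationary sequences}
Let $(\xi_t)_{t\geq1}$ be a real, bounded, centred, strictly stationary sequence, and let $\G_t\coloneqq\sigma(\xi_1,\dots,\xi_t)$.
For $r,k\in\N$ set
\[
\theta_r(k)\coloneqq\sup\left\|\E\left(\xi_{t_1}\cdots\xi_{t_q}\mid\G_t\right)-\E\left(\xi_{t_1}\cdots\xi_{t_q}\right)\right\|_1,
\]
where the supremum is over $q\le r$, $t\geq0$ and $t+k\le t_1\le\dots\le t_q$.
We call the sequence \emph{rapidly mixing} if $\theta_r(k)=O(k^{-a})$ for every $r$ and every $a>0$.
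Its spectral density is then the continuous function
\[
f(\omega)\coloneqq\sum_{j\in\mathbb Z}\E\left(\xi_1\xi_{1+|j|}\right)\mathrm e^{\mathrm ij\omega}.
\]

\begin{thm}\label{thm:mix}
Let $(\xi_t)$ be rapidly mixing with $\min f>0$, and let $A_n$ be filled with $\xi_1,\dots,\xi_{n^2}$.
Then $\mu_n\to\mu_\nu$ weakly in probability, where $\nu$ is the image under $f$ of the uniform distribution on $[0,2\pi]$.
In particular, the circular law holds if the $\xi_t$ are uncorrelated with variance $1$.
\end{thm}

\begin{Rem}
If $\alpha(k)$ denotes Rosenblatt's strong mixing coefficient, then $\theta_r(k)\le C_r\alpha(k)$.
Hence every bounded, geometrically strongly mixing sequence is rapidly mixing.
This includes bounded functions of a stationary Markov chain with an absolute spectral gap on $L^2$.
We do not treat spectral densities with zeros, and we make no claim about almost sure convergence.
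\end{Rem}

\subsection{Example: Orbits of expanding interval maps}
Let $T$ preserve a probability measure $m$, and let $\widehat T$ be its transfer operator, defined by $\int\widehat Tg\cdot h\,\dd m=\int g\cdot h\circ T\,\dd m$.
Let $\mathcal B$ be a Banach algebra of bounded functions which contains the constants and whose norm dominates the supremum norm.
Assume that there are $C>0$ and $\vartheta\in(0,1)$ with
\begin{equation}\label{eq:gap}
\Big\|\widehat T^jg-\int g\,\dd m\Big\|_{\mathcal B}\le C\vartheta^j\|g\|_{\mathcal B},\qquad g\in\mathcal B,\ j\geq0.
\end{equation}
This estimate follows from the spectral gap condition called Property $\mathfrak C$ by Kesseb\"ohmer and Schindler \cite[Section 3.1]{KS}.
With $\mathcal B$ the functions of bounded variation it holds for $x\mapsto\beta x\bmod1$, $\beta>1$, and for the Gauss map, see \cite{Rychlik}.

\begin{Prop}\label{prop:ex}
Assume \eqref{eq:gap}.
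Let $\varphi\in\mathcal B$ be real with $\int\varphi\,\dd m=0$, and suppose that the spectral density $f$ of $(\varphi\circ T^t)_{t\geq0}$ is positive.
If $x$ has law $m$ and $A_n$ is filled with $\varphi(x),\varphi(Tx),\dots,\varphi(T^{n^2-1}x)$, then the conclusion of Theorem \ref{thm:mix} holds.
\end{Prop}

\begin{Rem}
Let $Tx=2x\bmod1$.
For $\varphi(x)=\sqrt2\cos2\pi x$ we obtain the circular law.
For $\varphi(x)=\sqrt{12}\,(x-1/2)$ we have $f(\omega)=3/(5-4\cos\omega)$, and \eqref{eq:tau} gives
\[
\mu_\nu\left(|z|\le r\right)=1+\tfrac53r^2-\sqrt{1+\tfrac{16}9r^4},\qquad0\le r\le1.
\]
\end{Rem}

\section{Main ideas of proofs}
\subsection{Sketch of proof for the convergence of determinants}
Assume Property $\mathfrak R$.
For $z\in\Omega_\nu$ put $s\coloneqq|z|^2$ and
\[
U_n(z)\coloneqq\frac1n\log\left|\det\left(n^{-1/2}A_n-z\right)\right|,\qquad
U(z)\coloneqq\frac12\max_{\tau\geq0}\left(\int\log(s+\tau x)\,\dd\nu(x)-\tau\right).
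\]
The maximum is attained at $\tau(s)>0$.
The main task is to show that $U_n(z)\to U(z)$ in probability.

Let $Y_i\coloneqq X_i-z\sqrt n\,e_i$.
For $I\subset[n]$ let $D(I)$ be the Gram determinant of $(Y_i)_{i\in I}$.
Let $P_i$ be the projection onto the orthogonal complement of $Y_1,\dots,Y_i$, and put $d_i\coloneqq|Y_iP_{i-1}|^2$.
Then $D([m])=d_1\cdots d_m$, and for every $m\le n$
\begin{equation}\label{eq:split}
2U_n(z)=\frac1n\log\frac{D([m])}{n^m}+\frac1n\sum_{i>m}\log\frac{d_i}n.
\end{equation}
The two terms on the right are governed by the following two properties.

\begin{Def}
A point $z\in\Omega_\nu$ has Property $\bm A$ if there is $C_z>0$ such that, for every $u\in(0,1/2]$ and all deterministic sets $I=I_n\subset[n]$ with $\#I/n\to1-u$,
\[
\lim_{n\to\infty}\P\left(\left|\frac1n\log\frac{D(I)}{n^{\#I}}-2U(z)+u\log u\right|\le C_zu\right)=1.
\]
\end{Def}

\begin{Def}
A point $z\in\Omega_\nu$ has Property $\bm B$ if for every $\delta>0$ there is $u\in(0,1)$ with
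\[
\lim_{n\to\infty}\P\left(\max_{j\le n}\left(P_{n-\lfloor un\rfloor}\right)_{jj}\le\delta^2\right)=1.
\]
\end{Def}

\begin{lemma}\label{lem:AB}
Assume Property $\mathfrak R$.
If $z\in\Omega_\nu$ has Properties $\bm A$ and $\bm B$, then $U_n(z)\to U(z)$ in probability.
\end{lemma}
\begin{proof}
We use the elementary Lemma \ref{lem:cons} below.
Fix $\epsilon>0$.
By Lemma \ref{lem:cons}(a) and $p>2$ there is $k_0$ such that, with probability at least $1-\epsilon$,
\begin{equation}\label{eq:dlow}
d_{n-k}\geq k/M\qquad\text{for all }k_0\le k<n.
\end{equation}
Take $\delta$ from \ref{R4} with $\epsilon/k_0$ in place of $\epsilon$.
For $i>n-k_0$ choose a predictable unit vector $w_i$ with $P_{i-1}w_i=w_i$.
Then $d_i\geq|Y_iw_i|^2$ and $|w_i|_\infty^2\le\max_j(P_{i-1})_{jj}$.
The diagonal entries of $P_i$ decrease with $i$.
Hence Property $\bm B$ shows that $|w_i|_\infty\le\delta$ for all these $i$ with probability tending to one.
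By \ref{R4}, with probability at least $1-\epsilon-o(1)$,
\begin{equation}\label{eq:dlast}
d_i\geq\delta^2\qquad\text{for all }i>n-k_0.
\end{equation}

Now let $u\in(0,1/2]$ and $m=n-\lfloor un\rfloor$.
If \eqref{eq:dlow} and \eqref{eq:dlast} hold, the second term in \eqref{eq:split} is at least $\int_0^u\log(v/M)\,\dd v-o(1)$.
On the other hand it is at most $n^{-2}\sum_{i>m}|Y_i|^2$.
By Lemma \ref{lem:cons}(b) this bound has expectation at most $2(M+s)u+o(1)$, so it exceeds $\sqrt u$ with probability at most $2(M+s)\sqrt u+o(1)$.
The first term in \eqref{eq:split} is controlled by Property $\bm A$.
Letting $n\to\infty$, then $u\to0$, and then $\epsilon\to0$ gives the claim.
\end{proof}

\subsection{A statement about Gram determinants (Property A)}
\begin{Prop}\label{prop:A}
Under Property $\mathfrak R$ every $z\in\Omega_\nu$ has Property $\bm A$.
\end{Prop}

The proof interpolates between a deterministic integral $Z_0$ and a multiple $Z_m$ of the Gram determinant.
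In each step one row receives its random part and loses a regularising parameter.
The quotient $Z_r/Z_{r-1}$ is a quadratic function of the new row with predictable coefficients.
Since a positive proportion of the rows is omitted, its matrix is bounded, and \ref{R1} shows that most quotients are close to $1$.

\subsection{A statement about the kernel (Property B)}
\begin{Prop}\label{prop:B}
Under Property $\mathfrak R$ every $z\in\Omega_\nu$ has Property $\bm B$.
\end{Prop}

Adding the row $Y_i$ reduces each diagonal entry of $P_{i-1}$ by a proportion which is typically at least of order $1/d_i$.
Property $\bm A$ implies that many $d_i$ are at most of order $n-i$.
The proposition then comes from the divergence of the harmonic series.

\subsection{Comments about the method of proof}
If the rows are conditionally centred with conditional covariance $\Sigma$, then $Z_r$ is, up to a constant factor, the conditional expectation of a Gram determinant given its first $r$ rows.
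So the logarithm of the determinant is compared with the logarithm of its mean along a Doob martingale.

Several ingredients have precedents.
Writing a determinant as a product of distances is Girko's method of perpendiculars.
In the proof of the circular law it is used by Tao and Vu \cite{TV}, from whom we also take the passage from determinants to eigenvalues in Section \ref{sec:main}.
Sah, Sahasrabudhe and Sawhney \cite{SSS} expose the last rows and columns of a sparse matrix successively and so avoid a bound on the least singular value.
Integral formulas for the mean square of a characteristic polynomial, of which $Z_0$ is an instance, can be found in \cite{FK}.
Following a conditional expectation of a determinant one random vector at a time is familiar from the method of interlacing families \cite{MSS}.

Property $\bm B$ cannot be replaced by the usual statement that kernel vectors are not close to sparse vectors.
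If a unit vector $w$ has a large last coordinate, the last entry of a martingale row can be chosen so that $X_iw$ equals a prescribed number with probability bounded below.

\subsection{Structure of the paper}
Section \ref{sec:prelim} collects elementary facts.
Propositions \ref{prop:A} and \ref{prop:B} are proved in Sections \ref{sec:A} and \ref{sec:B}, and Theorem \ref{thm:main} in Section \ref{sec:main}.
In Sections \ref{sec:mart} and \ref{sec:mix} we verify Property $\mathfrak R$ for martingale arrays and for stationary sequences.
The example is treated in Section \ref{sec:ex}.

\section{Preliminary statements}\label{sec:prelim}
\subsection{Distances and compressions}
\begin{lemma}\label{lem:cons}
Assume Property $\mathfrak R$.
\begin{enumerate}[label=(\alph*)]
\item If $V$ is a predictable subspace of dimension at most $n-k-1$, where $k\geq1$, then
\[
\P\left(\dist(Y_i,V)^2\le k/M\right)\le Mk^{-p/2}.
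\]
\item For predictable column vectors $v_i$ with $|v_i|\le1$, and for $I\subset[n]$,
\[
\sum_{i=1}^n\E|X_iv_i|^2\le Mn+\epsilon_nn^2,\qquad\sum_{i\in I}\E|X_i|^2\le Mn\,\#I+\epsilon_nn^2.
\]
\end{enumerate}
\end{lemma}
\begin{proof}
We have $\dist(Y_i,V)\geq\dist(X_i,V+\C e_i)$, so (a) follows from \ref{R2}.
For (b) apply \ref{R1} with $C_i=v_iv_i^*$, and with $C_i$ equal to the identity for $i\in I$ and to zero otherwise.
\end{proof}

\begin{lemma}\label{lem:compress}
Let $S$ be a Hermitian $n\times n$ matrix with spectrum in $[\alpha,\beta]\subset(0,\infty)$, and let $R$ be an $(n-k)\times n$ matrix.
Then
\[
\beta^{-k}\det S\,\det(RR^*)\le\det(RSR^*)\le\alpha^{-k}\det S\,\det(RR^*).
\]
\end{lemma}
\begin{proof}
Writing $R$ as a square matrix times a matrix with orthonormal rows, we may assume that its rows are orthonormal.
Complete them to an orthonormal basis by the rows of $R_\perp$.
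Jacobi's identity for complementary minors gives $\det(RSR^*)=\det S\,\det(R_\perp S^{-1}R_\perp^*)$.
\end{proof}

\subsection{Moment inequalities}
\begin{lemma}\label{lem:PZ}
For $p>2$ and $K\geq1$ there is $c\in(0,1)$ with the following property.
If a complex random variable $\eta$ satisfies $\Var\eta\geq1/K$ and $\E|\eta-\E\eta|^p\le K$, then $\P(|\eta-\zeta|\geq c)\geq c$ for every $\zeta\in\C$.
\end{lemma}
\begin{proof}
Let $\eta'$ be an independent copy of $\eta$.
The Paley--Zygmund inequality for $|\eta-\eta'|^2$ gives $\P(|\eta-\eta'|\geq2c)\geq2c$ for some $c=c(p,K)$.
The left side is at most $2\P(|\eta-\zeta|\geq c)$.
\end{proof}

We also use two consequences of Burkholder's inequality.
For martingale differences $\Delta_j$,
\begin{equation}\label{eq:burk}
\Big\|\sum_j\Delta_j\Big\|_q^2\le C_q\sum_j\|\Delta_j\|_q^2\quad(q\geq2),\qquad
\Big\|\sum_j\Delta_j\Big\|_q^q\le C_q\sum_j\|\Delta_j\|_q^q\quad(1<q\le2).
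\end{equation}

\subsection{The potential of the limit law}
\begin{lemma}\label{lem:pot}
On $\Omega_\nu$ we have $\Delta U=2\pi\mu_\nu$.
\end{lemma}
\begin{proof}
The function $U$ is smooth and radial on $\Omega_\nu$.
With $r=|z|$ and $s=r^2$, stationarity at $\tau(s)$ and \eqref{eq:tau} give
\[
r\,\partial_rU=\int\frac{s}{s+\tau(s)x}\,\dd\nu(x)=1-\tau(s).
\]
Thus $\Delta U/2\pi$ gives mass $\tau(r_1^2)-\tau(r_2^2)$ to the annulus $\{r_1<|z|\le r_2\}$.
\end{proof}

\section{Proofs of main theorems}
\subsection{Proof of the statement about Gram determinants}\label{sec:A}
\begin{proof}[Proof of Proposition \ref{prop:A}]
Write $I=\{i_1<\dots<i_m\}$ and $k\coloneqq n-m$, so that $k/n\to u$.
For $r\le m$ set
\[
x_r\coloneqq n^{-1/2}X_{i_r}\Sigma^{-1/2},\qquad b_r\coloneqq-z\,e_{i_r}\Sigma^{-1/2},\qquad y_r\coloneqq x_r+b_r=n^{-1/2}Y_{i_r}\Sigma^{-1/2}.
\]
Note that $|b_r|^2\le sM$.
For $0\le r\le m$ let $H_r$ be the $m\times n$ matrix with rows $y_1,\dots,y_r,b_{r+1},\dots,b_m$.
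Let $\Pi_r$ be the diagonal $m\times m$ matrix with $r$ zeros followed by $m-r$ ones.
Define
\[
Z_r\coloneqq\int_0^\infty\det\left(H_rH_r^*+\tau\Pi_r\right)\tau^k\mathrm e^{-n\tau}\,\dd\tau.
\]
Then $Z_r>0$ if and only if $y_1,\dots,y_r$ are linearly independent.
We prove three statements.
\begin{enumerate}[label=(\Alph*)]
\item\label{stA} If $Z_{r-1}>0$, there is an $\F_{i_r-1}$-measurable Hermitian matrix $C$ with
\[
\frac{Z_r}{Z_{r-1}}=y_rCy_r^*,\qquad\frac{\tr C}n+b_rCb_r^*=1,\qquad\frac{P}{1+sM}\le C\le\frac n{k+1},
\]
where $P$ projects onto the orthogonal complement of $y_1,\dots,y_{r-1},b_{r+1},\dots,b_m$.
\item\label{stB} We have $n^{-1}\log(Z_m/Z_0)\to0$ in probability.
\item\label{stC} Statement \ref{stB} implies Property $\bm A$.
\end{enumerate}

\emph{Proof of \ref{stA}.}
Let $H$ arise from $H_r$ by deleting row $r$, and $\Pi$ from $\Pi_r$ by deleting row and column $r$.
The same matrices arise from $H_{r-1}$ and $\Pi_{r-1}$, and they are $\F_{i_r-1}$-measurable.
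As $y_1,\dots,y_{r-1}$ are independent, $G(\tau)\coloneqq HH^*+\tau\Pi$ is positive definite for $\tau>0$.
Put
\[
g(\tau)\coloneqq\det G(\tau),\qquad K(\tau)\coloneqq\mathrm{Id}-H^*G(\tau)^{-1}H.
\]
Expansion in principal minors of $HH^*$ shows that $g$ is a polynomial of degree at most $m-1$ with non-negative coefficients.
Since $G(\tau)\geq HH^*$, we have $P\le K(\tau)\le\mathrm{Id}$.
Schur's formula gives
\begin{equation}\label{eq:schur}
\det\left(H_rH_r^*+\tau\Pi_r\right)=g\cdot y_rKy_r^*,\qquad
\det\left(H_{r-1}H_{r-1}^*+\tau\Pi_{r-1}\right)=g\cdot\left(\tau+b_rKb_r^*\right).
\end{equation}
Moreover,
\[
\tr K=n-\tr\left(G^{-1}(G-\tau\Pi)\right)=n-(m-1)+\tau\frac{g'}g=k+1+\tau\frac{g'}g.
\]
Hence $\tau^kg\tr K=(\tau^{k+1}g)'$.
Set $a_q\coloneqq\int_0^\infty g(\tau)\tau^{k+q}\mathrm e^{-n\tau}\,\dd\tau$.
Integration by parts yields
\begin{equation}\label{eq:parts}
\int_0^\infty g(\tau)\tr K(\tau)\,\tau^k\mathrm e^{-n\tau}\,\dd\tau=na_1.
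\end{equation}
Now define
\[
C\coloneqq\frac1{Z_{r-1}}\int_0^\infty g(\tau)K(\tau)\,\tau^k\mathrm e^{-n\tau}\,\dd\tau.
\]
The two identities in \ref{stA} follow from \eqref{eq:schur} and \eqref{eq:parts}.
For a monomial $\tau^j$ in place of $g$ the quotient $a_1/a_0$ equals $(k+j+1)/n$.
Therefore $(k+1)/n\le a_1/a_0\le1$.
By \eqref{eq:schur} we obtain
\[
\frac{k+1}n\,a_0\le a_1\le Z_{r-1}\le a_1+|b_r|^2a_0\le(1+sM)a_0.
\]
Together with $P\le K(\tau)\le\mathrm{Id}$ this gives the bounds on $C$.

\emph{Proof of \ref{stB}.}
Write $C^{(r)}$ for the matrix in \ref{stA}, and put $C^{(r)}\coloneqq0$ if $Z_{r-1}=0$.
Let
\[
\rho_r\coloneqq x_rC^{(r)}x_r^*-\frac{\tr C^{(r)}}n+2\Real x_rC^{(r)}b_r^*,
\]
so that $Z_r=(1+\rho_r)Z_{r-1}$ whenever $Z_{r-1}>0$.
The norms $\|C^{(r)}\|$ are bounded in terms of $u$.
We apply \ref{R1} to the matrices $\Sigma^{-1/2}C^{(r)}\Sigma^{-1/2}$.
We apply Lemma \ref{lem:cons}(b) and the Cauchy--Schwarz inequality to the vectors $\Sigma^{-1/2}C^{(r)}b_r^*$.
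This gives
\begin{equation}\label{eq:rho}
\sum_{r=1}^m\E|\rho_r|=o(n).
\end{equation}

Let $V_r$ be the span of the rows of $H\Sigma^{1/2}$, with $H$ as in step $r$.
It is $\F_{i_r-1}$-measurable of dimension at most $n-k-1$, and $|y_rP|^2\geq\dist(Y_{i_r},V_r)^2/(Mn)$.
By Lemma \ref{lem:cons}(a), outside an event of probability at most $nMk^{-p/2}=o(1)$, we have $|y_rP|^2\geq k/(M^2n)$ for every $r$.
Then, by induction and \ref{stA}, all $Z_r$ are positive and
\[
1+\rho_r\geq\frac k{M^2(1+sM)n}\qquad\text{for all }r.
\]
Consequently $|\log(1+\rho_r)|\le C'|\rho_r|$ with $C'$ independent of $n$ and $r$.
So \eqref{eq:rho} proves \ref{stB}.

\emph{Proof of \ref{stC}.}
Below, $M^{\pm k}$ denotes a factor between $M^{-k}$ and $M^k$.
We have $Z_m=\det(H_mH_m^*)\,k!/n^{k+1}$.
Lemma \ref{lem:compress} with $S=\Sigma^{-1}$ gives
\[
\det(H_mH_m^*)=M^{\pm k}\,\frac{D(I)}{n^m\det\Sigma}.
\]
The matrix $H_0H_0^*+\tau$ is a principal submatrix of $S=\tau+s\Sigma^{-1}$, and the spectrum of $S$ lies in $[(\tau+s)/M,M(\tau+s)]$.
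The same lemma gives
\[
\det(H_0H_0^*+\tau)=M^{\pm k}\,\frac{\det(s+\tau\Sigma)}{(\tau+s)^k\det\Sigma}.
\]
Hence
\begin{equation}\label{eq:D}
\frac{D(I)}{n^m}=M^{\pm2k}\,\frac{Z_m}{Z_0}\,\frac{n^{k+1}}{k!}\int_0^\infty\det(s+\tau\Sigma)\,\mathrm e^{-n\tau}\left(\frac\tau{\tau+s}\right)^k\dd\tau.
\end{equation}
The functions $n^{-1}\log\det(s+\tau\Sigma)-\tau$ are bounded above by $\log(s+M\tau)-\tau$.
They converge locally uniformly on $[0,\infty)$ to a function with maximum $2U(z)$, attained at $\tau(s)>0$.
By Laplace's method, $n^{-1}$ times the logarithm of the integral in \eqref{eq:D} lies between
\[
2U(z)+u\log\frac{\tau(s)}{\tau(s)+s}-o(1)\qquad\text{and}\qquad2U(z)+o(1).
\]
Finally $n^{-1}\log(n^{k+1}/k!)\to u-u\log u$.
Thus Property $\bm A$ holds with $C_z=2+2\log M+\log(1+s/\tau(s))$.
\end{proof}

\subsection{Proof of the statement about the kernel}\label{sec:B}
\begin{proof}[Proof of Proposition \ref{prop:B}]
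Put $n_l\coloneqq n-\lfloor2^{-l}n\rfloor$.
It suffices to find $\gamma>0$ such that, for every fixed $l\geq1$, with probability tending to one,
\begin{equation}\label{eq:contr}
(P_{n_{l+1}})_{jj}\le\mathrm e^{-\gamma}(P_{n_l})_{jj}\qquad\text{for all }j\le n.
\end{equation}
In the rest of the proof all random estimates hold with probability tending to one.
The constants $C_1,\Lambda_1,\Lambda_2,\Lambda_3$ depend only on $z$, $M$ and $\nu$.

Let $u\coloneqq2^{-l}$ and
\[
J\coloneqq\{n_l+2,n_l+4,\dots\}\cap[n_{l+1}],\qquad I\coloneqq[n_l]\cup J.
\]
Then $\#J=un/4+O(1)$.
For $i\in J$ let $Q_i$ project onto the orthogonal complement of $\{Y_{i'}\colon i'\in I,\ i'<i\}$, and put $d_i'\coloneqq|Y_iQ_i|^2$.
Because $J$ contains only every second index, $Q_i$ is $\F_{i-2}$-measurable.

\emph{Many distances are small.}
Apply Property $\bm A$ to $[n_l]$ with parameter $u$ and to $I$ with parameter $3u/4$.
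Since $D(I)=D([n_l])\prod_{i\in J}d_i'$, we get
\[
\sum_{i\in J}\log\frac{d_i'}n\le n\left(\frac u4\log u+\frac{3u}4\log\frac43+2C_zu\right),
\qquad\text{and hence}\qquad
\sum_{i\in J}\log\frac{d_i'}{un}\le C_1\,\#J.
\]
By Lemma \ref{lem:cons}(a) we have $d_i'\geq un/(2M)$ for all $i\in J$.
Therefore at least half of the indices in $J$ satisfy $d_i'\le\Lambda_1un$, where $\Lambda_1\coloneqq2M\mathrm e^{2C_1}$.

As $D([n_l])>0$, every $Q_i$ has rank at most $un$, so $\tr(Q_i\Sigma)\le Mun$.
By \ref{R1} and Markov's inequality, all but $o(n)$ indices $i\in J$ satisfy
\begin{equation}\label{eq:calm}
|X_iQ_i|^2\le(M+1)un.
\end{equation}
If \eqref{eq:calm} holds and $d_i'\le\Lambda_1un$, the triangle inequality gives
\begin{equation}\label{eq:useful}
sn\,(Q_i)_{ii}=\left|z\sqrt n\,e_iQ_i\right|^2\le\Lambda_2un,\qquad\Lambda_2\coloneqq2\Lambda_1+2(M+1).
\end{equation}
Call $i\in J$ \emph{admissible} if \eqref{eq:useful} holds and the event $E_i$ of \ref{R3} occurs.
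Admissibility is $\F_{i-2}$-measurable.
Since only $o(n)$ of the events $E_i$ fail, at least $\#J/3$ indices are admissible.
If an admissible index also satisfies \eqref{eq:calm}, then $d_i'\le\Lambda_3un$ with $\Lambda_3\coloneqq2\Lambda_2+2(M+1)$.

\emph{The diagonal entries decrease.}
For $i\in J$ and $j\le n$ put $w_{ij}\coloneqq Q_ie_j^*/|Q_ie_j^*|$, or $w_{ij}\coloneqq e_j^*$ if $Q_ie_j^*=0$.
By \ref{R3}, for admissible $i$ the event $\{|Y_iw_{ij}|\geq1/M\}$ has conditional probability at least $1/M$ given $\F_{i-2}$.
We apply the Azuma--Hoeffding inequality along the filtration $(\F_i)_{i\in J}$ and take a union bound over $j$.
It follows that, for every $j\le n$, this event occurs for at least $\#J/(6M)$ admissible indices.
At least $\#J/(7M)$ of these satisfy \eqref{eq:calm}.

Adding the row $Y_i$ replaces $Q_i$ by $Q_i-Q_iY_i^*Y_iQ_i/d_i'$.
This multiplies the entry $(Q_i)_{jj}$ by $1-|Y_iw_{ij}|^2/d_i'$.
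For each of the indices just found, the factor is at most $1-1/(M^2\Lambda_3un)$.
The other indices do not increase the entry.
The first of the projections $Q_i$ is $P_{n_l}$, and the projection obtained after the last index of $J$ dominates $P_{n_{l+1}}$.
This proves \eqref{eq:contr} with $\gamma=1/(30M^3\Lambda_3)$.
\end{proof}

\subsection{Proof of the general theorem}\label{sec:main}
\begin{proof}[Proof of Theorem \ref{thm:main}]
By Propositions \ref{prop:A} and \ref{prop:B} and Lemma \ref{lem:AB}, we have $U_n(z)\to U(z)$ in probability for every $z\in\Omega_\nu$.
Further, $U_n(z)=\int\log|z-\lambda|\,\dd\mu_n(\lambda)$ and $\int_{\Omega_\nu}\log^2|z-\lambda|\,\dd z\le C(1+|\lambda|^2)$.
The inequalities of Jensen and Schur, together with Lemma \ref{lem:cons}(b), give
\[
\E\int_{\Omega_\nu}U_n(z)^2\,\dd z\le C\left(1+n^{-2}\,\E\|A_n\|_{\HS}^2\right)=O(1).
\]
So $U_n\to U$ in $L^1(\P\otimes\dd z)$ on $\Omega_\nu$.
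For $\psi\in C_c^\infty(\Omega_\nu)$, Lemma \ref{lem:pot} yields
\[
\int\psi\,\dd\mu_n=\frac1{2\pi}\int U_n\Delta\psi\,\dd z\longrightarrow\frac1{2\pi}\int U\Delta\psi\,\dd z=\int\psi\,\dd\mu_\nu
\]
in probability.
All the measures involved have total mass one and $\mu_\nu(\Omega_\nu)=1$, so weak convergence in probability follows.
\end{proof}

\subsection{Proof of the theorem concerning martingale arrays}\label{sec:mart}
\begin{proof}[Proof of Theorem \ref{thm:mart}]
We verify Property $\mathfrak R$ with $\F_i\coloneqq\G_{in}$ and $\Sigma=\mathrm{Id}$.
Fix a row $X=(\eta_1,\dots,\eta_n)$ and argue conditionally on the earlier $\sigma$-field, so that predictable objects are constant.
Constants depend only on $p$ and $L$.
By \eqref{eq:burk}, for every vector $v$,
\begin{equation}\label{eq:lin}
\Var\Big(\sum_jv_j\eta_j\Big)\geq|v|^2/L,\qquad\Big\|\sum_jv_j\eta_j\Big\|_p\le C|v|.
\end{equation}
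The same bounds hold conditionally on any $\G_t$ preceding the entries in the sum.
In particular, \ref{R3} follows from Lemma \ref{lem:PZ}, with $E_i$ the whole space.

For a Hermitian matrix $B$ write
\[
XBX^*=\sum_jB_{jj}|\eta_j|^2+O_B,\qquad O_B\coloneqq2\Real\sum_j\overline{\eta_j}\sum_{j'<j}\eta_{j'}B_{j'j}.
\]
The outer sum in $O_B$ is a martingale.
By the conditional moment bound and \eqref{eq:lin}, its $j$-th term has $L^p$ norm at most $C(\sum_{j'}|B_{j'j}|^2)^{1/2}$.
Thus \eqref{eq:burk} gives
\begin{equation}\label{eq:off}
\|O_B\|_p\le C\|B\|_{\HS}.
\end{equation}

\emph{Proof of \ref{R1}.}
Let $\|B\|\le1$ and $q\coloneqq\min\{p/2,2\}$.
By \eqref{eq:burk}, replacing each $|\eta_j|^2$ by its conditional variance changes the diagonal sum by $O(n^{1/q})$ in $L^q$.
Also $\|O_B\|_p=O(\sqrt n)$.
Summing over the rows and using \eqref{eq:var} gives \ref{R1}.

\emph{Proof of \ref{R2}.}
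Let $P$ have rank $k'\geq k$.
By Lemma \ref{lem:PZ}, each $|\eta_j|$ exceeds a positive constant with conditional probability bounded below.
So there is $c>0$ such that the conditional expectation of $\exp(-\lambda|\eta_j|^2)$ is at most $\mathrm e^{-c\lambda}$ for $0\le\lambda\le1$.
Taking $\lambda=P_{jj}$ successively, we find that $\sum_jP_{jj}|\eta_j|^2\le ck'/2$ has probability at most $\mathrm e^{-ck'/2}$.
By \eqref{eq:off}, $|O_P|\geq ck'/4$ has probability $O(k'^{-p/2})$.
This gives \ref{R2}.

\emph{Proof of \ref{R4}.}
By \eqref{eq:lin} and Lemma \ref{lem:PZ} there is $c\in(0,1)$ with the following property.
If the coefficients of a partial sum have Euclidean norm between $\varrho/2$ and $\varrho$, then its distance from any given number is at least $c\varrho$ with conditional probability at least $c$.

Let $R\geq2$, $N\in\N$, $\delta\coloneqq cR^{-N}/2$, and $|w|_\infty\le\delta$.
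We can choose $0=j_0<j_1<\dots<j_N$ with
\[
\tfrac12R^{-2l}\le\sum_{j>j_l}|w_j|^2\le R^{-2l},\qquad0\le l\le N.
\]
Put $S_l\coloneqq\sum_{j\le j_l}\eta_jw_j-\zeta$.
Given the entries up to $j_{l-1}$, the event $\{|S_l|\geq cR^{1-l}\}$ has probability at least $c$.
Hence with probability at least $1-(1-c)^N$ there is a first $l\le N$ for which it occurs.
In that case $|Xw-\zeta|\le\delta$ requires $|\sum_{j>j_l}\eta_jw_j|\geq cR^{1-l}/2$.
By Chebyshev's inequality this has conditional probability at most $C/(cR)^2$.
Altogether
\[
\P(|Xw-\zeta|\le\delta)\le(1-c)^N+C/(cR)^2,
\]
which is at most $\epsilon$ for large $R$ and $N$.
\end{proof}

\subsection{Proof of the theorem concerning stationary sequences}\label{sec:mix}
For $\bm j\in\N^r$ let $\kappa(\bm j)$ be the joint cumulant of $\xi_{t+j_1},\dots,\xi_{t+j_r}$, which does not depend on $t$.
Let $\kappa_t(\bm j)$ be the joint cumulant of these variables under their conditional law given $\G_t$.
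Put
\[
W_t^{(r)}\coloneqq\sum_{\bm j\in\N^r}\max(\bm j)\,\left|\kappa_t(\bm j)-\kappa(\bm j)\right|,\qquad W_t\coloneqq1+\sum_{r=1}^8W_t^{(r)}.
\]

\begin{lemma}\label{lem:cum}
If $(\xi_t)$ is rapidly mixing, then for all $r\in\N$ and $q\geq1$
\[
\sup_{j_1}\sum_{j_2,\dots,j_r}|\kappa(\bm j)|<\infty\qquad\text{and}\qquad\sup_t\big\|W_t^{(r)}\big\|_q<\infty.
\]
\end{lemma}
\begin{proof}
Let $j_1\le\dots\le j_r$.
A cumulant is a fixed polynomial in the mixed moments, and all moments are bounded.

Suppose that $g=j_{h+1}-j_h>0$ for some $h$, and condition on $\G_{t+j_h}$.
This shows that every mixed moment, conditional on $\G_t$ or not, equals the moment of its factors with index at most $h$ times the unconditional moment of its other factors, up to $O(\theta_r(g))$ in $L^1$.
A cumulant vanishes when its arguments split into two independent groups.
So $|\kappa(\bm j)|$ and $\|\kappa_t(\bm j)\|_1$ are $O(\theta_r(g))$.
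Choosing the largest gap gives the first claim.

Comparing the moments directly also gives $\|\kappa_t(\bm j)-\kappa(\bm j)\|_1=O(\theta_r(j_1))$.
Either $j_1$ or one of the gaps is at least $j_r/r$.
By boundedness it follows that
\[
\|\kappa_t(\bm j)-\kappa(\bm j)\|_q\le C\,\theta_r(\lceil j_r/r\rceil)^{1/q}.
\]
The right side decays faster than any power of $j_r$, which gives the second claim.
\end{proof}

Let $\F_i\coloneqq\G_{in}$, and let $\Sigma$ be the covariance matrix of $(\xi_1,\dots,\xi_n)$.
Its spectrum lies in $[\min f,\max f]$.
By Szeg\H o's theorem \cite{GS}, its empirical spectral distribution tends to the measure $\nu$ of Theorem \ref{thm:mix}.

\begin{lemma}\label{lem:quad}
Let $t=(i-1)n$.
For every predictable Hermitian matrix $B$,
\[
\E\left(\left|X_iBX_i^*-\tr(B\Sigma)\right|^4\,\middle|\,\G_t\right)\le CW_t^8\,\|B\|_{\HS}^4.
\]
\end{lemma}
\begin{proof}
We argue conditionally on $\G_t$.
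As $X_i$ and $\Sigma$ are real, we may replace $B$ by its real part.
Write $X_i=X^\circ+a$, where $a$ is the conditional mean, so that $|a|\le W_t$.
Let $\Sigma_t$ be the conditional covariance matrix.
Then
\begin{equation}\label{eq:dec}
X_iBX_i^*-\tr(B\Sigma)=\left(X^\circ B(X^\circ)^*-\tr(B\Sigma_t)\right)+2X^\circ Ba^*+aBa^*+\tr\left(B(\Sigma_t-\Sigma)\right).
\end{equation}
The last two terms are $O(W_t^2\|B\|)$.

By Lemma \ref{lem:cum}, for $2\le r\le8$ there is a function $\omega_r$ on $\mathbb Z^{r-1}$ with
\begin{equation}\label{eq:omega}
|\kappa_t(\bm j)|\le\omega_r(j_2-j_1,\dots,j_r-j_1),\qquad\sum\omega_r\le CW_t.
\end{equation}
For a real vector $v$, the second and fourth cumulants of $X^\circ v$ are therefore $O(W_t|v|^2)$ and $O(W_t|v|^4)$.
So the second term in \eqref{eq:dec} has $L^4$ norm $O(W_t^{3/2}\|B\|)$.

It remains to treat the first term.
By the moment--cumulant formula, its fourth moment is the sum of
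\[
\sum_{j_1,\dots,j_8}\ \prod_{h=1}^4B_{j_{2h-1}j_{2h}}\prod_{\beta\in\pi}\kappa_t\left((j_l)_{l\in\beta}\right)
\]
over those partitions $\pi$ of $[8]$ that have no singleton and no block of the form $\{2h-1,2h\}$.
Such a partition has at most four blocks, and each block meets at least two of the pairs $\{2h-1,2h\}$.
Apply \eqref{eq:omega} and fix the differences of the indices within each block.
One free index per block remains, and it occurs in at least two of the four factors $B$.
Repeated use of the Cauchy--Schwarz inequality bounds the sum over the free indices by $\|B\|_{\HS}^4$.
Summing over the differences gives $O(W_t^4\|B\|_{\HS}^4)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mix}]
We verify Property $\mathfrak R$ with $p=4$.
By Lemma \ref{lem:cum}, $\sup_t\E W_t^8<\infty$.
Hence \ref{R1} follows from Lemma \ref{lem:quad} and $\|C_i\|_{\HS}\le\sqrt n$.
A projection $P$ of rank $k'$ satisfies $\tr(P\Sigma)\geq k'\min f$ and $\|P\|_{\HS}^2=k'$.
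So \ref{R2} follows from the same lemma and Markov's inequality.

\emph{Proof of \ref{R3}.}
Let $t=(i-2)n$ and $E_i\coloneqq\{W_t\le n\min f/2\}$.
Then $\sum_i\P(E_i^c)=O(1)$.
The entries of $X_i$ are $\xi_{t+j}$ with $j>n$.
So on $E_i$ the sum of $|\kappa_t(\bm j)-\kappa(\bm j)|$ over all tuples of at most eight such indices is at most $\min f/2$.
Hence, for a unit vector $w$, the conditional variance of $X_iw$ is at least $\min f/2$, and its conditional fourth central moment is bounded.
Lemma \ref{lem:PZ} gives \ref{R3}.

\emph{Proof of \ref{R4}.}
Let $\epsilon>0$.
There are $r_0\in\N$ and $\delta_0>0$ with the following property.
If a real random variable has variance in $[\min f/4,2\max f]$ and its cumulants of orders $3,\dots,r_0$ are at most $\delta_0$ in modulus, then it lies in any given interval of length $2\delta_0$ with probability at most $\epsilon/2$.
Otherwise, by the method of moments, a sequence of centred counterexamples would converge in law to a non-degenerate Gaussian variable.
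The distribution functions would then converge uniformly, a contradiction.

Now let $t=(i-1)n$ and $|w|_\infty\le\delta\le\delta_0$.
One of the vectors $\Real w$ and $\operatorname{Im}w$, call it $v$, satisfies $1/2\le|v|^2\le1$.
Then $X_iv$ is the real or imaginary part of $X_iw$.
Its conditional variance differs from $v^*\Sigma v$ by at most $\delta W_t^{(2)}$.
By Lemma \ref{lem:cum}, its conditional cumulant of order $r\geq3$ is at most
\[
C_r\sum_j|v_j|^r+\delta W_t^{(r)}\le\delta\left(C_r+W_t^{(r)}\right)
\]
in modulus.
If $\delta$ is small, Markov's inequality shows that the above conditions on the variance and the cumulants hold outside a $\G_t$-measurable event of probability at most $\epsilon/2$.
This proves \ref{R4}.
\end{proof}

\subsection{Proof of the example}\label{sec:ex}
\begin{proof}[Proof of Proposition \ref{prop:ex}]
By invariance of $m$ and Kolmogorov's extension theorem there is a stationary sequence $(\xi_t)$ such that, for every $N$, the vector $(\xi_1,\dots,\xi_N)$ has the law of $(\varphi\circ T^{N-1},\dots,\varphi\circ T,\varphi)$.
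Its spectral density is $f$.
Reversing the order of the $n^2$ entries of a matrix amounts to conjugation by a permutation matrix.
So it suffices to show that $(\xi_t)$ is rapidly mixing.

Let $1\le t<t_1\le\dots\le t_q\le N$, and realise $\xi_l$ as $\varphi\circ T^{N-l}$.
Then $\G_t$ is contained in the $\sigma$-field generated by $T^{N-t}$.
The conditional expectation of $\xi_{t_1}\cdots\xi_{t_q}$ given this $\sigma$-field is $(\widehat T^{t_1-t}g)\circ T^{N-t}$, where
\[
g\coloneqq\varphi\,\widehat T^{t_2-t_1}\left(\varphi\,\widehat T^{t_3-t_2}\left(\cdots\varphi\,\widehat T^{t_q-t_{q-1}}\varphi\right)\right).
\]
By \eqref{eq:gap} the powers of $\widehat T$ are uniformly bounded on $\mathcal B$, so $\|g\|_{\mathcal B}\le C_q$.
A second application of \eqref{eq:gap} shows that the conditional expectation differs from its mean by $O(\vartheta^{t_1-t})$ uniformly.
Hence $\theta_r(k)=O(\vartheta^k)$ for every $r$, and Theorem \ref{thm:mix} applies.
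\end{proof}

\end{document}
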